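\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rot}{\mathrm{Rot}_{\mathrm{Log}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qd}{q^{1/2}-q^{-1/2}}
\newcommand{\Nt}{N^{\partial,\mathrm{trop}}_{\Delta(s)}}
\newcommand{\lab}{[\![1;d]\!]}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newenvironment{rem}{\begin{remark}}{\hfill$\blacklozenge$\end{remark}}
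\newenvironment{expl}{\begin{example}}{\hfill$\lozenge$\end{example}}

\begin{document}

\title{A Short Computation of Refined Toric Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Mikhalkin used the quantum index to refine the count of real rational curves through points on the boundary of a toric surface. T.~Blomme expressed this count, for any distribution of real and complex conjugate points with at least one real point, in terms of a tropical Block--G\"ottsche invariant. We give a short and elementary proof of his formula. First, we compute the count when all the points are real, tangencies being allowed, by comparing the degrees of two maps at bounded distance from each other. Then, we let the argument of a complex point vary. The resulting one-dimensional cobordism shows that replacing a conjugate pair by a real tangency point multiplies the count by $\frac12(q-q^{-1})$.
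\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Real rational curves in toric surfaces}

Let $N$ be a lattice of rank two, let $M$ be its dual, and let $\omega$ generate $\Lambda^2M$. We write $z^n$ for $n\otimes z\in N\otimes\CC^*$. Fix a family $\Delta=(n_p)$ of $m$ primitive vectors which span $N_\RR$ and have sum zero. It defines a toric surface $\CC\Delta$. A rational curve of degree $\Delta$ is parametrized by
$$\varphi(t)=\chi\prod_p(t-t_p)^{n_p},\qquad\chi\in N\otimes\CC^*,$$
where a factor with $t_p=\infty$ is omitted. The \textit{puncture} $t_p$ is sent to the toric divisor associated to $n_p$. The monomial $\omega(n_p,-)\in M$ is a coordinate on this divisor, and its value at $\varphi(t_p)$ is the \textit{moment} of the puncture. An \textit{orientation} of a real rational curve is the choice of a component of $\CC P^1\setminus\RR P^1$. We always pick the coordinate $t$ so that this component is the upper half-plane $\HH$.

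Signed counts of real rational curves go back to J.-Y.~Welschinger \cite{W}, and their tropical computation to G.~Mikhalkin \cite{M05}. F.~Block and L.~G\"ottsche \cite{BG} found a polynomial multiplicity for tropical curves which interpolates between the complex and the real ones, and I.~Itenberg and Mikhalkin \cite{IM} showed that it yields an invariant. We are concerned with the meaning of such polynomials in real geometry.

\subsection{Quantum indices and signs}

The \textit{log-area} of an oriented real rational curve is $\mathcal{A}(\varphi)=\int_\HH(\Log\circ\varphi)^*\omega$, where $\Log(z^n)=\log|z|\,n$. Suppose that the punctures lying in $\HH$ have non-real moments. Let $\pi\theta_j$, with $0<\theta_j<1$, be the arguments of these moments modulo $\pi$. The \textit{quantum index} is the half-integer
\begin{equation}\label{eq index}
k(\varphi)=\frac{\mathcal{A}(\varphi)}{\pi^2}-\sum_j(2\theta_j-1).
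\end{equation}
It was defined by Mikhalkin \cite{M17} for $\theta_j=\frac12$, and by T.~Blomme \cite{B2} in general.

The logarithmic Gauss map $\RR P^1\to\PP^1(N_\RR)$ gives the tangent direction of $\Log\varphi(\RR P^1)$. Let $\Rot(\varphi)$ be its degree, the source being oriented as $\partial\HH$ and the target by $\omega$. If the curve has $r$ real punctures, its \textit{sign} is
\begin{equation}\label{eq sign}
\sigma(\varphi)=(-1)^{(r-2+\Rot(\varphi))/2}.
\end{equation}
This is the sign of \cite{B2}, up to a global factor that depends only on $m$ and $r$. Remark \ref{rem sign} explains why this normalization is the right one.

\subsection{Refined enumeration}\label{sec intro count}

Let $\cP$ be a conjugation invariant set of $m$ points on the toric boundary, with one point on the associated divisor for each vector of $\Delta$. We assume the \textit{Menelaus condition}: the coordinates of the points have product $(-1)^m$. Let $s=(s_i)$ list the numbers of conjugate pairs on the various divisors, let $|s|=\sum s_i$, and let $r=m-2|s|$ be the number of real points. Denote by $\mathcal{S}(\cP)$ the set of oriented real rational curves of degree $\Delta$ which meet $\{p,-p\}$ for every $p\in\cP$, and put
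$$R_\Delta(\cP)=\frac14\sum_{\varphi\in\mathcal{S}(\cP)}\sigma(\varphi)q^{k(\varphi)}.$$
On the tropical side, form $\Delta(s)$ from $\Delta$ by merging the two vectors $n,n$ of each conjugate pair into the single vector $2n$. Let $\Nt$ be the Block--G\"ottsche count of rational tropical curves of degree $\Delta(s)$ whose ends lie on fixed generic lines.

\begin{theom}[Blomme \cite{B2,B25}, see Theorem \ref{main}]
If $r\geqslant1$, then $R_\Delta(\cP)$ has the same value $R_{\Delta,s}$ for all generic $\cP$, and
$$R_{\Delta,s}=2^{|s|}\frac{(\qd)^{m-2-|s|}}{(q-q^{-1})^{|s|}}\Nt.$$
\end{theom}

The invariance argument and the case $s=0$ are due to Mikhalkin \cite{M17}. The case where all complex points lie on one divisor was treated in \cite{B1}. The general proof in \cite{B2} establishes a correspondence theorem for tropical curves with an involution, solves local problems at vertices of valence three, four and five, and sums the answers over all real structures of each tropical curve. The product formula appears after a cancellation in this last sum. The same method is used in higher dimension in \cite{B3}. Itenberg and E.~Shustin \cite{IS1,IS2} study real points with arbitrary even tangencies, and Shustin and U.~Sinichkin \cite{SS} study conjugate boundary points in higher genus. Their computations also go through correspondence theorems.

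Our proof never tropicalizes a curve with complex punctures. We forget the argument of one complex point and keep all the other constraints. The solutions then form a compact one-dimensional manifold. At its boundary, two conjugate punctures merge into a real point of tangency. Along this manifold the log-area is an affine function of the forgotten argument, so that the refined count on each arc is a geometric sum of ratio $q^2$. This produces the denominator $q-q^{-1}$. After $|s|$ such steps all punctures are real. In logarithmic coordinates the evaluation map is then at bounded distance from the tropical one, and the two maps have the same degree.

The outside tools are Sard's theorem, the classification of compact one-dimensional manifolds, and the Brouwer degree. We prove the formula for each generic $\cP$ separately, so the invariance of $R_\Delta(\cP)$ is not assumed. It follows from that of the tropical count.

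Several ingredients have precedents, although we prove them all. The pairwise decomposition of the log-area in Lemma \ref{lem area} is from \cite{B2}. Signs are defined through the Jacobian of the evaluation map in \cite{B3}. Lemma \ref{lem sign} is a form of the Hermite--Hurwitz theorem on the signature of a B\'ezoutian \cite{H}; the matrix in its proof is known in physics as the Hodges matrix, and is related to resultants and B\'ezoutians in \cite{C,MZ}. The fan of Section \ref{sec planar} is that of J.-L.~Loday's associahedron \cite{L}. Obtaining the Block--G\"ottsche numerator from two choices at each vertex is Mikhalkin's idea \cite{M17}. Similar signed sums over orderings of points on a line occur in \cite{MPS}.

The plan is the following. Section \ref{sec trop} puts coordinates on the space of tropical curves. Section \ref{sec real} does the same for real curves, and computes their quantum indices and signs. Section \ref{sec problems} sets up the two enumerative problems and states the result precisely. Section \ref{sec corr} treats real punctures, and Section \ref{sec proof} reduces the general case to that one.

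\section{Tropical curves and planar trees}\label{sec trop}

\subsection{Notations}

From now on $r\geqslant1$. The vectors of the real points have their sum in $2N$ and are primitive, so in fact $r\geqslant2$. Put $d=m-|s|-1$. We label the real points by $0,\dots,r-1$ and the conjugate pairs by $r,\dots,d$, and we call $n_a$ the primitive vector with label $a$. Then $\Delta(s)=(v_0,\dots,v_d)$, where
$$v_a=n_a\quad(a<r),\qquad v_a=2n_a\quad(a\geqslant r).$$
These vectors span $N_\RR$ and have sum zero, so $d\geqslant2$. We set
$$\omega_{ab}=\omega(v_a,v_b),\qquad H=\{\mu\in\RR^d:\mu_1+\dots+\mu_d=0\}.$$
For $I\subset\lab$ we write $v_I=\sum_{a\in I}v_a$ and $\mu_I=\sum_{a\in I}\mu_a$. In sums and products, labels run over $\lab$.

\subsection{Moments and heights}

A \textit{rational tropical curve} of degree $\Delta(s)$ consists of a metric tree $\Gamma$ without bivalent vertices, with unbounded ends labeled $0,\dots,d$, and of a continuous map $h:\Gamma\to N_\RR$. The map is affine on the edges, has outgoing slope $v_a$ on the end $a$, and its outgoing slopes at each vertex add up to zero. The \textit{moment} of the end $a$ is $\mu_a=\omega(v_a,h(x))$, for any point $x$ of this end. A trivalent vertex $V$ has multiplicity $m_V=|\omega(v,v')|$, where $v,v'$ are two of its outgoing slopes.

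Using translations, we only consider curves with $\mu_0=0$. View the end $0$ as a root, placed at the top of the tree. Its image lies in $\RR v_0$. Hence there is a unique function $\hgt:\Gamma\to\RR$ which increases at unit speed toward the root and satisfies $h=\hgt\cdot v_0$ on the end $0$. Let $x\vee b$ be the lowest point common to the upward path from $x$ and the upward path containing the end $b$. Then
$$h(x)=-\sum_b\hgt(x\vee b)\,v_b,$$
because both sides agree on the end $0$ and have the same slopes. A curve with $\mu_0=0$ is therefore the same thing as a rooted tree whose vertices carry real heights increasing toward the root. Its moments form the point of $H$ given by
\begin{equation}\label{eq trop moments}
\mu_a=-\sum_{b\neq a}\omega_{ab}\,\hgt(a\vee b).
\end{equation}

\subsection{Planar structures}\label{sec planar}

A trivalent tree has $d-1$ vertices. A \textit{planar structure} is the choice, at each vertex $V$, of which lower branch is the left one. If $I$ and $I'$ are the sets of ends of the left and right branches, we put $\omega_V=\omega(v_I,v_{I'})$. The two choices at $V$ give $\omega_V=m_V$ and $\omega_V=-m_V$.

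A planar structure orders the ends $1,\dots,d$ from left to right. Fix a total order on $\lab$. We write the formulas for the natural order, the others being obtained by renumbering. The vertices of a planar tree $T$ inducing this order are the points $c\vee(c+1)$ for $1\leqslant c<d$. If $u_c$ denotes their heights, then
$$\hgt(a\vee b)=\max(u_a,\dots,u_{b-1})\qquad(a<b).$$
With this substitution, \eqref{eq trop moments} defines a continuous piecewise linear map
$$F^\trop:\RR^{d-1}\longrightarrow H$$
which depends only on the order. The curves with planar tree $T$ form an open cone $C_T\subset\RR^{d-1}$. These cones are disjoint and their closures cover $\RR^{d-1}$: one recovers $T$ from $u$ by cutting $\lab$ at the largest $u_c$ and repeating on both sides. Boundary points of the cones describe curves which are not trivalent.

\begin{lem}\label{lem trop}
In the coordinates $G_c=\mu_{c+1}+\dots+\mu_d$ on $H$, the determinant of $F^\trop$ on $C_T$ is $\prod_V\omega_V$. Moreover, $\sum_V\omega_V=\sum_{a<b}\omega_{ab}$.
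\end{lem}

\begin{proof}
By bilinearity, $\omega_V$ is the sum of the $\omega_{ab}$ with $a<b$ and $a\vee b=V$. This gives the second claim. By antisymmetry, $G_c=\sum_{a\leqslant c<b}\omega_{ab}\,\hgt(a\vee b)$. Each vertex in this sum is equal to $V=c\vee(c+1)$ or lies above it, and the coefficient of $u_c$ is $\omega_V$. So the matrix is triangular when the vertices are sorted by height.
\end{proof}

\section{Quantum indices and signs of real rational curves}\label{sec real}

\subsection{The space of punctures}

Let $U$ be the space of $d$-tuples of distinct points $z_a=x_a+iy_a$ of $\HH\cup\RR$ such that $z_1=0$ and $z_a\in\RR$ for $a<r$. To $z\in U$ we associate the oriented curve
$$\varphi_z(t)=\prod_{a<r}(t-z_a)^{n_a}\prod_{a\geqslant r}\big((t-z_a)(t-\overline{z_a})\big)^{n_a}.$$
Its puncture with label $0$ is at infinity and has moment $1$. The moment at $z_a$ is
$$\zeta_a=\prod_{b<r,\ b\neq a}(z_a-z_b)^{\omega(n_a,n_b)}\prod_{b\geqslant r,\ b\neq a}\big((z_a-z_b)(z_a-\overline{z_b})\big)^{\omega(n_a,n_b)}.$$
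Put $\ell_w(t)=\frac12\log|(t-w)(t-\overline w)|$ and $\ell_{ab}=\ell_{z_b}(z_a)=\ell_{ba}$. We record the moduli and the arguments of the moments by
$$F_a=-\sum_{b\neq a}\omega_{ab}\ell_{ab},\qquad\Theta_a=\frac1\pi\arg\zeta_a\in\RR/\ZZ.$$
Thus $F_a=-\log|\zeta_a|$ for $a<r$, and $F_a=-2\log|\zeta_a|$ for $a\geqslant r$. The map $F=(F_a)$ has values in $H$. These functions are smooth on all of $U$, since $|z_a-\overline{z_b}|\geqslant|z_a-z_b|>0$. Note that
\begin{equation}\label{eq theta zero}
\Theta_a(z)=0\quad\text{whenever }z_a\in\RR.
\end{equation}

For $r-1\leqslant j\leqslant d$, let $U_j\subset U$ be the set where $y_a>0$ exactly for $r\leqslant a\leqslant j$. The curves we want to count lie in $U_d$, while those of $U_{r-1}$ have only real punctures. On $U_j$ we have an evaluation map between manifolds of equal dimension,
$$\ev_j=(F,\Theta_r,\dots,\Theta_j):U_j\longrightarrow H\times(\RR/\ZZ)^{j-r+1}.$$
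We give each regular point $z$ of $\ev_j$ the sign
$$\varepsilon(z)=\sgn\det\frac{\partial(F_2,\dots,F_d,-\Theta_r,\dots,-\Theta_j)}{\partial(x_2,\dots,x_d,y_r,\dots,y_j)}.$$

\subsection{Log-area}

For $a\neq b$ put $\alpha_{ab}=\frac1\pi\arg(z_a-\overline{z_b})\in[0;1]$, so that $\alpha_{ba}=1-\alpha_{ab}$. The function
$$A(z)=\sum_{a<b}\omega_{ab}\Big(\alpha_{ab}-\frac12\Big)$$
is continuous on $U$, and each summand is symmetric in $a$ and $b$.

\begin{lem}\label{lem area}
On $U$ one has $\mathcal{A}(\varphi_z)=\pi^2A(z)$, and $A\equiv2\sum_{a\geqslant r}\Theta_a$ modulo $\frac12\ZZ$.
\end{lem}

\begin{proof}
Since $\Log\varphi_z=\sum_a\ell_{z_a}v_a$, the first claim follows from
\begin{equation}\label{eq pair}
\int_\HH\dd\ell_{w'}\wedge\dd\ell_w=\pi\Big(\arg(w'-\overline w)-\frac\pi2\Big)\qquad(w\neq w'\text{ in }\HH\cup\RR).
\end{equation}
The integrand is $O(|t-w|^{-1})$ near $w$, $O(|t-w'|^{-1})$ near $w'$, and $O(|t|^{-3})$ at infinity, locally uniformly in $(w,w')$. So both sides are continuous, and we may assume $w,w'\in\HH$. Apply Stokes' formula to $(\ell_{w'}-\ell_w)\,\dd\ell_w$. The contributions of a large half-circle and of small circles centered at $w$ and $w'$ tend to zero; for the circle centered at $w$, use that $|t-w|$ is constant on it. On $\RR$, the function $\ell_{w'}-\ell_w$ is the real part of $g(t)=\log(t-\overline{w'})-\log(t-\overline w)$, which is holomorphic near $\HH\cup\RR$ and is $O(1/t)$. By the residue formula the integral is
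$$\re\int_\RR\frac{g(t)}2\Big(\frac1{t-w}+\frac1{t-\overline w}\Big)\dd t=\re\big(i\pi g(w)\big)=\pi\Big(\frac\pi2-\arg(w-\overline{w'})\Big),$$
which is \eqref{eq pair}.

For the congruence, we compare the contributions of a pair $\{a,b\}$ to both sides. If $a,b<r$, they are $\pm\frac12\omega_{ab}$ and $0$. If $b<r\leqslant a$, the pair contributes $2\omega(n_a,n_b)\alpha_{ab}=\omega_{ab}\alpha_{ab}$ to the right side. If $a,b\geqslant r$, the powers of $z_a-z_b$ cancel in $\zeta_a\zeta_b$ up to sign, and what remains contributes $2\omega(n_a,n_b)(\alpha_{ab}-\alpha_{ba})=\omega_{ab}(\alpha_{ab}-\frac12)$.
\end{proof}

\subsection{Logarithmic rotation number}

\begin{lem}\label{lem sign}
If $z\in U_d$ is a regular point of $\ev_d$, then $\varepsilon(z)=\sigma(\varphi_z)$.
\end{lem}

\begin{proof}
We show that the Jacobian matrix is essentially that of a symmetric form of signature $\Rot(\varphi_z)$. Let $t_p$ run over the $m-1$ finite punctures, conjugates included, with vectors $n_p$. When they move with velocity $\xi\in\CC^{m-1}$, the logarithm of the moment at $t_p$ has derivative
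$$(L\xi)_p=\sum_{p'\neq p}\omega(n_p,n_{p'})\frac{\xi_p-\xi_{p'}}{t_p-t_{p'}}.$$
The matrix $L$ is symmetric and kills constant vectors. Hence $Q(\xi',\xi)=\sum_p\xi'_p(L\xi)_p$ is a symmetric form on $\CC^{m-1}/\CC$. The tangent space $T_zU_d$ is the real form of $\CC^{m-1}/\CC$ in which conjugate punctures have conjugate velocities. On it,
\begin{equation}\label{eq Q}
-Q=\sum_{a\geqslant2}\dd x_a\otimes\dd F_a+2\pi\sum_{a\geqslant r}\dd y_a\otimes\dd\Theta_a.
\end{equation}
In particular $Q$ is non-degenerate.

The logarithmic Gauss map is the direction of $\nu(t)=\sum_p\frac{n_p}{t-t_p}$. For $\tau\in\CC$ not a puncture, put $\xi^\tau_p=\frac1{\tau-t_p}$. From $\xi^\tau_p-\xi^\tau_{p'}=(t_p-t_{p'})\xi^\tau_p\xi^\tau_{p'}$ we get $(L\xi^\tau)_p=\xi^\tau_p\,\omega(n_p,\nu(\tau))$, and then
$$Q(\xi^{\tau'},\xi^\tau)=\frac{\omega(\nu(\tau),\nu(\tau'))}{\tau'-\tau}\quad(\tau'\neq\tau),\qquad Q(\xi^\tau,\xi^\tau)=\omega(\nu(\tau),\nu'(\tau)).$$
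The vector $\xi^\tau$ is not constant, so $L\xi^\tau\neq0$ and $\nu(\tau)\neq0$. Therefore the vector polynomial $\nu(t)\prod_p(t-t_p)$, whose leading term is $-n_0t^{m-2}$, vanishes nowhere. The complex Gauss map thus has degree $m-2$.

Let $\tau$ run over the $m-2$ simple preimages of a general real direction. By the formulas above, the $\xi^\tau$ are pairwise orthogonal and not isotropic, so they form a basis of $\CC^{m-1}/\CC$. For real $\tau$, the sign of $Q(\xi^\tau,\xi^\tau)$ is the local degree of the real Gauss map at $\tau$. A conjugate pair gives the real plane of vectors $c\,\xi^\tau+\overline c\,\xi^{\overline\tau}$, on which the quadratic form is $2\re\big(c^2Q(\xi^\tau,\xi^\tau)\big)$ and has signature zero. Hence $Q$ has signature $\Rot$ on $T_zU_d$, and so it has $\frac12(m-2+\Rot)$ positive squares. By \eqref{eq Q},
$$\varepsilon(z)=(-1)^{|s|}\sgn\det(-Q)=(-1)^{(m-2|s|-2+\Rot)/2}=\sigma(\varphi_z).\qedhere$$
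\end{proof}

\section{Enumerative problems and refined counts}\label{sec problems}

\subsection{Tropical problem}

Let $W\subset H$ be the union of the following finitely many linear subspaces:
\begin{itemize}
\item[(W1)] the image of the linear map \eqref{eq trop moments} from heights to moments, for each tree for which this map is not an isomorphism onto $H$;
\item[(W2)] $\{\mu_I=0\}$, for each non-empty $I\subset\lab$ with $v_I=0$;
\item[(W3)] $\{\mu_I=\lambda\mu_{I'}\}$, for all disjoint $I,I'\subset\lab$ and $\lambda\in\RR$ with $v_I=\lambda v_{I'}\neq0$.
\end{itemize}
They are proper subspaces. For (W1), a tree has at most $d-1=\dim H$ vertices. The others have an equation $\sum c_a\mu_a=0$ with $c\neq0$ and $\sum c_av_a=0$, and $c$ is not constant because $v_1+\dots+v_d\neq0$.

For $\mu\in H\setminus W$, the tropical curves with moments $\mu$ are finite in number and trivalent, and all their $m_V$ are non-zero by Lemma \ref{lem trop}. Their refined count is
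$$\Nt(\mu)=\sum_\Gamma\prod_V\frac{q^{m_V/2}-q^{-m_V/2}}{\qd}.$$
It is locally constant on $H\setminus W$, since no edge length can reach zero there. It is known that this count has the same value for all generic $\mu$ (see \cite{BCH}, and compare \cite{IM}), and $\Nt$ is by definition that value. We use this fact only to remove $\mu$ from the final formula.

\subsection{Classical problem}

Let $p_a\in\CC^*$ be the coordinate of the point of $\cP$ with label $a$, or of one of the two points if $a\geqslant r$. Translations by $N\otimes\RR_{>0}$ preserve quantum indices and signs, so we assume $|p_0|=1$. Put $\mu_a=-\log|p_a|$ for $a<r$ and $\mu_a=-2\log|p_a|$ for $a\geqslant r$. By the Menelaus condition, this defines a point $\mu=\mu(\cP)$ of $H$. Let $\Theta(\cP)$ be the set of tuples $(\theta_r,\dots,\theta_d)$ with $0<\theta_a<1$ and $\pi\theta_a\equiv\pm\arg p_a$ modulo $\pi$.

We call $\cP$ \textit{generic} if the $m$ sets $\{p,-p\}$, $p\in\cP$, are disjoint, if $\mu\notin W$, and if $(\mu,\theta)$ is a regular value of $\ev_d$ for all $\theta\in\Theta(\cP)$. By Sard's theorem, almost every $\cP$ is generic. The first condition implies that $\Theta(\cP)$ has $2^{|s|}$ elements.

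For a regular value $(\mu,\theta)$ of $\ev_j$, with $\mu\notin W$ and $0<\theta_a<1$, we set
$$Z_j(\mu,\theta)=\sum_{z\in\ev_j^{-1}(\mu,\theta)}\varepsilon(z)q^{k(z)},\qquad k(z)=A(z)-\sum_{a=r}^j(2\theta_a-1).$$
The sum is finite by Lemma \ref{lem proper} below. The exponents are half-integers by Lemma \ref{lem area} and \eqref{eq theta zero}.

\begin{lem}\label{lem reduction}
For generic $\cP$, one has $R_\Delta(\cP)=\sum_{\theta\in\Theta(\cP)}Z_d(\mu,\theta)$.
\end{lem}

\begin{proof}
A curve of $\mathcal{S}(\cP)$ meets $m$ disjoint sets $\{p,-p\}$, so it has exactly one puncture over each of them. This labels the punctures. Those over the real points are real, and exactly one puncture with a given label $a\geqslant r$ lies in $\HH$. Place the punctures labeled $0$ and $1$ at $\infty$ and $0$. The curve becomes $\chi\varphi_z$ with $z\in U_d$ and $\chi\in N\otimes\RR^*$, and the coordinate $t$ is unique up to a positive factor. The constraint at infinity says that $\Log\chi\in\RR n_0$. Rescaling $t$ by $\lambda>0$ multiplies $\chi$ by $\lambda^{-n_0}$, so there is exactly one coordinate for which $\chi\in N\otimes\{\pm1\}$.

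These four values of $\chi$ change the moments only by signs, and they leave $\Log\varphi$ unchanged. For each of them, the remaining constraints say that $\ev_d(z)=(\mu,\theta)$ for some $\theta\in\Theta(\cP)$. Conversely, each such pair $(\chi,z)$ gives a curve of $\mathcal{S}(\cP)$. Its parametrization is birational, because the point of the curve at $t=\infty$ has a single preimage, at which the curve is transverse to the boundary. So each $z$ accounts for exactly four oriented curves. They have quantum index $k(z)$ and sign $\varepsilon(z)$, by \eqref{eq index} and Lemmas \ref{lem area} and \ref{lem sign}.
\end{proof}

\subsection{Statement of the result}

\begin{theo}\label{main}
Assume $r\geqslant1$. For every generic configuration $\cP$,
$$R_\Delta(\cP)=2^{|s|}\frac{(\qd)^{m-2-|s|}}{(q-q^{-1})^{|s|}}\Nt\big(\mu(\cP)\big).$$
In particular, the theorem of Section \ref{sec intro count} holds.
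\end{theo}

\begin{rem}\label{rem sign}
In \cite{B2} the sign is written $(-1)^{(m-\Rot)/2}$, with the comment that the shift by $m$ is a convention. That sign equals $(-1)^{m-1-|s|}\sigma$ for every curve. If it is used literally, the right side of the formula must be multiplied by $(-1)^{m-1-|s|}$. This is already visible for $\Delta=\{\pm e_1,\pm e_2\}$ and $s=0$, where the right side is $q-2+q^{-1}$. The curves of quantum index $\pm1$ have $|\Rot|=2$, so that $(-1)^{(m-\Rot)/2}=-1$, whereas \eqref{eq sign} gives $+1$.
\end{rem}

\section{Correspondence in the totally real case}\label{sec corr}

\subsection{Compactness}

The next lemma involves only the moduli of the moments. This will leave us free to move their arguments in Section \ref{sec proof}.

\begin{lem}\label{lem proper}
The map $F:U\to H$ is proper over $H\setminus W$. Consequently, each $\ev_j$ is proper over $(H\setminus W)\times\,]0;1[^{\,j-r+1}$.
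\end{lem}

\begin{proof}
The second claim follows from the first and \eqref{eq theta zero}. Let $z$ run through a sequence in $U$ with $F(z)\to\mu\notin W$. We look for a subsequence converging in $U$. We may assume that all ratios of distances $|z_a-z_b|$ converge in $[0;\infty]$.

For $K\subset\lab$, let $\delta_K$ be the diameter of $\{z_a\}_{a\in K}$. We define \textit{clusters} recursively, starting with $\lab$. A cluster $K$ with at least two elements is divided by the relation $|z_a-z_b|=o(\delta_K)$ into at least two classes. These are again clusters, called the \textit{children} of $K$. For such a $K$, put
$$\ell_K=\tfrac12\log\big(\delta_K(\delta_K+y_K)\big),\qquad y_K=\max_{a\in K}y_a.$$
We have two estimates.
\begin{itemize}
\item[(a)] If $a,a'$ lie in a cluster and $b$ does not, then $\ell_{ab}=\ell_{a'b}+o(1)$. Indeed, $|z_a-z_{a'}|$ is negligible compared to $|z_a-z_b|$, hence also to $|z_a-\overline{z_b}|$.
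\item[(b)] If $a,b$ lie in different children of $K$, then $\ell_{ab}=\ell_K+O(1)$. Indeed, $|z_a-z_b|$ is comparable to $\delta_K$, and $|z_a-\overline{z_b}|$ lies between $\max(|z_a-z_b|,y_K-\delta_K)$ and $\delta_K+2y_K$.
\end{itemize}
Choose one label in each cluster, and use it to define $\ell_{Kb}$ for $b\notin K$, and $\ell_{II'}$ for disjoint clusters. Put $Y_K=\sum_{b\notin K}\ell_{Kb}v_b$. Let $I$ be a child of $K$. In $\sum_{a\in I}F_a$ the terms with $a,b\in I$ cancel, so (a) gives
\begin{equation}\label{eq cluster}
-\mu_I=\omega(v_I,Y_K)+\sum_{I'}\omega(v_I,v_{I'})\,\ell_{II'}+o(1),
\end{equation}
where $I'$ runs over the other children of $K$. If $v_I=0$, we get $\mu_I=0$, which (W2) excludes. If the vectors of all the children are collinear, the sum in \eqref{eq cluster} vanishes. Then a relation $v_I=\lambda v_{I'}$ between two children gives $\mu_I=\lambda\mu_{I'}$, which (W3) excludes. So the vectors of the children of $K$ are non-zero and span $N_\RR$.

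Put $P_K=Y_K+\ell_Kv_K$. By \eqref{eq cluster} and (b), $\omega(v_I,P_K)$ is bounded for every child $I$. Hence $P_K$ is bounded. If a child $I$ had two or more elements, then $P_I$ would be bounded too, and (a) and (b) would give
$$P_K-P_I=(\ell_K-\ell_I)\,v_I+O(1).$$
This is impossible, since $v_I\neq0$ and $\ell_K-\ell_I\geqslant\frac12\log(\delta_K/\delta_I)\to\infty$.

Thus the children of $K=\lab$ are singletons. As $P_K=-\ell_Kv_0$ is bounded, (b) shows that all $\ell_{ab}$ are bounded. Since $z_1=0$, the numbers $|z_a|=e^{\ell_{1a}}$ are bounded. Then $|z_a-z_b|=e^{2\ell_{ab}}/|z_a-\overline{z_b}|$ is bounded away from zero, and the sequence stays in a compact subset of $U$.
\end{proof}

\subsection{Comparison of degrees}

We recall the properties of the Brouwer degree that we need \cite[Chapter 1]{D}. A continuous map $f$ between oriented vector spaces of equal dimension has a degree at each point $\mu$ with compact preimage. If $f$ is smooth with non-zero Jacobian near $f^{-1}(\mu)$, the degree is the signed number of preimages. It is constant under any deformation of $(f,\mu)$ during which the preimage stays in a compact set.

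\begin{prop}\label{prop real}
If $\mu\notin W$ is a regular value of $\ev_{r-1}$, then
$$Z_{r-1}(\mu)=(\qd)^{d-1}\Nt(\mu).$$
\end{prop}

\begin{proof}
The space $U_{r-1}$ consists of $d$ distinct real numbers up to translation. It has one component for each total order on $\lab$. As in Section \ref{sec planar}, we write the formulas for the component $x_1<\dots<x_d$. On it, $k$ is constant and equal to $\frac12\sum_{a<b}\omega_{ab}$. We identify this component with $\RR^{d-1}$ by $u_c=\log(x_{c+1}-x_c)$.

The spaces $\RR^d/\RR$ and $H$ are dual. The coordinate systems used on them to define $\varepsilon$ are dual to each other, and so are $(x_{c+1}-x_c)$ and $(G_c)$, whatever the order. Hence $\varepsilon$ is the sign of the Jacobian of $F$ in the coordinates $(u_c)$ and $(G_c)$. The signed number of solutions in the component is thus the degree of $F$ at $\mu$ in these coordinates.

For $a<b$ we have
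$$\ell_{ab}=\log(e^{u_a}+\dots+e^{u_{b-1}}),$$
which differs from $\max(u_a,\dots,u_{b-1})$ by at most $\log d$. So $\|F-F^\trop\|\leqslant C$ for some constant $C$. Since $W$ is a closed cone, the ray $\RR_{>0}\mu$ avoids $W$, and so does the closed ball $B$ of radius $C$ centered at $\lambda\mu$ when $\lambda$ is large. We claim that
$$\deg(F,\mu)=\deg(F,\lambda\mu)=\deg(F^\trop,\lambda\mu)=\deg(F^\trop,\mu).$$
The first equality follows from Lemma \ref{lem proper}, and the last from homogeneity. For the second, the solutions of $(1-\rho)F+\rho F^\trop=\lambda\mu$ with $0\leqslant\rho\leqslant1$ lie in $(F^\trop)^{-1}(B)$. This set is compact, because by (W1) it meets only cones on which $F^\trop$ is invertible.

The points of $(F^\trop)^{-1}(\mu)$ are the tropical curves with moments $\mu$, equipped with a planar structure inducing the given order. By Lemma \ref{lem trop}, each has sign $\prod_V\sgn\omega_V$ and satisfies $\frac12\sum_V\omega_V=k$. When we add over all orders, each planar structure of each curve occurs once. Therefore
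$$Z_{r-1}(\mu)=\sum_\Gamma\ \sum_{\text{planar structures}}\ \prod_V\sgn(\omega_V)\,q^{\omega_V/2}=\sum_\Gamma\prod_V\big(q^{m_V/2}-q^{-m_V/2}\big).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

\subsection{From a conjugate pair to a real tangency}

\begin{prop}\label{prop pair}
Let $r\leqslant j\leqslant d$, let $\mu\notin W$, and let $\theta=(\theta',\theta_j)\in\,]0;1[^{\,j-r+1}$. Assume that $(\mu,\theta)$ is a regular value of $\ev_j$, and that $(\mu,\theta')$ is a regular value of $(F,\Theta_r,\dots,\Theta_{j-1})$ both on $U_j$ and on $U_{j-1}$. Then
$$(q-q^{-1})\,Z_j(\mu,\theta)=Z_{j-1}(\mu,\theta').$$
\end{prop}

\begin{proof}
The union $U_j\cup U_{j-1}$ is a manifold with boundary $U_{j-1}=\{y_j=0\}$. Consider
$$X=\{z\in U_j\cup U_{j-1}\ :\ F(z)=\mu,\ \Theta_a(z)=\theta_a\text{ for }r\leqslant a<j\}.$$
By the regularity assumption, $X$ is a one-dimensional manifold with boundary $X\cap U_{j-1}$. By \eqref{eq theta zero} it is closed in $F^{-1}(\mu)$, so it is compact by Lemma \ref{lem proper}. The points counted by $Z_{j-1}$ are those of $\partial X$, where $\Theta_j=0$. The points counted by $Z_j$ are those of $X$ where $\Theta_j=\theta_j$. We call the latter \textit{crossings}.

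Orient $X$ by the nowhere vanishing tangent field $\xi$ such that, for every function $f$,
$$\dd f(\xi)=\det\frac{\partial(F_2,\dots,F_d,-\Theta_r,\dots,-\Theta_{j-1},f)}{\partial(x_2,\dots,x_d,y_r,\dots,y_j)}.$$
Taking $f=y_j$ shows that $\varepsilon=1$ at the initial point of each arc of $X$, and $\varepsilon=-1$ at its final point. Taking $f=-\Theta_j$ shows that a crossing has $\varepsilon=1$ if $\Theta_j$ decreases there, and $\varepsilon=-1$ if it increases.

Let $\kappa=A-\sum_{a=r}^{j-1}(2\theta_a-1)$, a continuous real function on $X$. By Lemma \ref{lem area} and \eqref{eq theta zero}, $\kappa\equiv2\Theta_j$ modulo $\frac12\ZZ$. So $\frac\kappa2-\Theta_j$ is a locally constant map to $\RR/\ZZ$. On each component of $X$, \textit{including the circles}, we can therefore write
$$\kappa=c+2\vartheta,$$
where $c\in\frac12\ZZ$ is a constant and $\vartheta$ is a continuous real lift of $\Theta_j$. On this component, consider the step function
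$$g=q^{\,c+2\lceil\vartheta-\theta_j\rceil}.$$
At a boundary point $\vartheta$ is an integer, so $g=q^\kappa=q^k$. The function $g$ jumps only at the crossings. At a crossing we have $\vartheta=\theta_j+l$ with $l\in\ZZ$, and
$$k=\kappa-(2\theta_j-1)=c+2l+1.$$
There, the value of $g$ just before minus its value just after is
$$\varepsilon\,(q^{c+2l+2}-q^{c+2l})=(q-q^{-1})\,\varepsilon q^k.$$
On a circle these jumps add up to zero. On an arc they add up to the initial value of $g$ minus its final value, which is the sum of $\varepsilon q^k$ over the two endpoints. Summing over the components of $X$ gives the result.
\end{proof}

\begin{expl}
Take $N=\ZZ^2$, $\omega=\det$, $r=d=2$, and $\Delta(s)=\big((-1,-1),(1,-1),(0,2)\big)$. Then $\zeta_2=1/z_2$ and $A=1-\frac2\pi\arg z_2$. The manifold $X$ is a half-circle on which $|z_2|$ is constant. Its two endpoints give $Z_1=q-q^{-1}$, and its single crossing gives $Z_2=1$.
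\end{expl}

\subsection{Global count}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=\mu(\cP)$ and $\theta\in\Theta(\cP)$. By Lemma \ref{lem proper}, $\ev_d$ is a finite covering over a neighborhood of the regular value $(\mu,\theta)$. The sign $\varepsilon$ and the half-integer $k$ are continuous on its sheets, so $Z_d$ is constant near $(\mu,\theta)$. The tropical count is also constant near $\mu$. By Sard's theorem we may thus move $(\mu,\theta)$ slightly, without changing either count, so that the assumptions of Proposition \ref{prop real} and those of Proposition \ref{prop pair} for all $j$ are satisfied. Applying Proposition \ref{prop pair} for $j=d,\dots,r$, and then Proposition \ref{prop real}, we obtain
$$(q-q^{-1})^{|s|}\,Z_d(\mu,\theta)=Z_{r-1}(\mu)=(\qd)^{m-2-|s|}\,\Nt(\mu).$$
By Lemma \ref{lem reduction}, $R_\Delta(\cP)$ is the sum of the $2^{|s|}$ equal terms $Z_d(\mu,\theta)$.
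\end{proof}

\end{document}
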